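# Land Credit, Entrepreneurial Mobility, and Long-Run Growth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hirano and Stiglitz (2025) show that easier borrowing against land slows growth when land's share of output is small and entrepreneurs are identical and invest only once. We determine how far this result extends when the land share, entrepreneurs' lifetimes, and the process for their productivity are arbitrary. If productivity never rises during a career, land credit never raises growth. This condition is exact: any upward mobility reverses the result for some productivity levels and parameters. A formula for smooth economies with arbitrary careers shows which effect prevails. When productivity is persistent but occasionally redrawn, one explicit statistic gives the growth effects of both land credit and monetary expansion, and credit against capital always raises growth.

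## Section 1. Introduction

### Section 1.1. Motivation

Real estate credit booms tend to be followed by weak productivity growth, whereas booms in manufacturing credit do not (Müller and Verner 2024). Hirano and Stiglitz (2025), henceforth HS, explain this in an endogenous growth model with capital, land, and money. Let $\theta$ and $\theta^x$ be the pledgeable fractions of the returns to capital and land, $\mu>0$ the rate of money growth, and $\epsilon$ the land share. Their Propositions 2 and 3 state that, for small $\epsilon$, the balanced growth rate $g^*$ satisfies

$$\frac{\partial g^*}{\partial\theta^x}<0,\qquad \frac{\partial g^*}{\partial\theta}>0,\qquad \operatorname{sign}\frac{\partial g^*}{\partial\mu}=\operatorname{sign}(\theta-\theta^x).$$

In their economy, gains on land are always consumed. Much of macro-finance rests instead on entrepreneurs who retain earnings and whose opportunities change over time. Such an entrepreneur may hold land today and use the proceeds to build a factory tomorrow. Do the HS results survive in that setting?

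### Section 1.2. The purpose of this paper

We keep the technology, the borrowing constraint, and the monetary policy of HS. We allow any land share, any distribution of lifetimes, and any process for individual productivity. There are three main results.

First, we find the exact scope of the land credit result. If productivity never rises during a career, more land credit raises the ratio of land value to GDP and lowers growth, strictly so unless the productivity distribution has gaps. If productivity rises with any positive probability, then for some productivity levels land credit raises growth, however small the land share (Propositions 1 and 2).

Second, we identify what decides the sign. A higher return on land draws marginal entrepreneurs out of capital, but it also enriches those who will invest in capital later. Proposition 3 measures both effects for arbitrary careers. Proposition 4 solves an economy with recurrent productivity draws. There the HS recommendation to keep $\theta>\theta^x$ always makes monetary expansion raise growth, but it is generally stricter than necessary.

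Third, when draws are independent over time, the comparison does not depend on assuming balanced growth. Every equilibrium in which borrowing constraints bind and real balances stay bounded away from zero relative to output is on the balanced growth path from date 1 (Proposition 5).

Proofs are in the Appendix.

## Section 2. The model: endogenous growth with land, money, and long-lived entrepreneurs

### 2.1 The environment

Production is as in HS. Output is $Y_t=AK_t$, the wage is $\rho Y_t$, and the unit stock of land earns rent $D_t=\epsilon Y_t$. Here $\alpha,\rho>0$, $\epsilon\ge0$, and $\alpha+\rho+\epsilon=1$. A unit of capital delivers $R^c=\alpha A+1-\delta$ goods, including its undepreciated part. Land and money have goods prices $P_t$ and $Q_t$. The money stock $M_t$ grows at rate $\mu>0$, and new money is transferred to old savers.

A unit mass of agents is born each period, and they work only in their first period. A fraction $1-\eta\in(0,1)$ are savers. They lend at the rate $r_t$ or hold money, cannot hold land, and consume in their second period.

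The rest are entrepreneurs. Each has an exogenous random **career**: a number $T\ge1$ of investment periods and productivities $z_0,\dots,z_{T-1}>0$. The joint distribution is arbitrary, is the same for all cohorts, and is realized exactly within each cohort. At age $j<T$ the entrepreneur observes $z_j$ and can turn one good into $z_j$ units of next period's capital. She can also buy land, borrow, lend, or hold money. At age $T$ she consumes her net worth. If she holds capital $k^i$ and land $x^i$, her debt $b^i$ must satisfy

$$(1+r_t)b^i\le\theta R^ck^i+\theta^x(P_{t+1}+D_{t+1})x^i,\qquad \theta,\theta^x\in[0,1). \tag{1}$$

The HS economy is the case $T=1$, $z_0=1$.

A **balanced growth path** is a competitive equilibrium in which the growth factor $G=1+g^*$, the ratios $\phi=P_t/Y_t>0$ and $Q_tM_t/Y_t>0$, and the distribution of wealth relative to output are constant. Money and loans earn the same return, so $G/(1+r^*)=1+\mu$ on such a path. We write

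$$q=1+\mu,\quad \tau=\frac{\theta}{1-\theta},\quad \tau^x=\frac{\theta^x}{1-\theta^x},\quad e=\eta\rho,$$

$$\kappa=\frac{(1-\theta)R^c}{A},\qquad Z=(1-\theta^x)(\phi+\epsilon).$$

Relative to output, $e$ is the wage income of new entrepreneurs, and $\kappa$ and $Z$ are the unpledged payoffs of all capital and all land.

### 2.2 The behavior of entrepreneurs

Measure each date's wealth relative to that date's output. An entrepreneur can acquire a unit of next period's net worth in three ways. Through fully leveraged capital, it costs her own funds of

$$s(z)=\frac{G}{(1-\theta)R^cz}-\tau q. \tag{2}$$

Through fully leveraged land, it costs $\bar s=[\phi-\theta^xq(\phi+\epsilon)]/Z$. This can be written as

$$\bar s+\frac{\epsilon}{Z}=\Omega,\qquad \Omega\equiv1-\mu\tau^x. \tag{3}$$

Through money, loans, or unused borrowing capacity, it costs $q$.

Demands are finite only if $\bar s>0$ and $s(z_j)>0$ almost surely. Since $\bar s\le1<q$, the third way is never used, so (1) binds. Choosing the cheaper of the other two maximizes consumption along every career, so attitudes to risk are irrelevant. The entrepreneur holds capital if $s(z_j)<\bar s$ and land if $s(z_j)>\bar s$. We call $1/\bar s$ the return on land; it is the leveraged return divided by $G$.

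### 2.3 Steady state

Net worth after the investment made at age $j$, scaled by the size of the cohort, is

$$W_j=e\prod_{l=0}^{j}\frac1{\min\{s(z_l),\bar s\}}. \tag{4}$$

For a set $B$ of productivities, let $\mathcal W(B)=E\sum_{j<T}W_j\mathbf 1\{z_j\in B\}$, and let $\mathcal W$ be the total. Indifferent entrepreneurs can hold either asset, so the capital and land markets clear when

$$\mathcal W=\kappa+Z,\qquad \mathcal W\{s<\bar s\}\le\kappa\le\mathcal W\{s\le\bar s\}. \tag{5}$$

Savers hold as money whatever they do not lend. Money therefore has value when

$$q(\tau\kappa+\tau^xZ)<(1-\eta)\rho. \tag{6}$$

Balanced growth paths correspond exactly to positive triples $(G,\bar s,Z)$ that satisfy (3), (5), and (6) with $s(z_j)>0$ almost surely. The goods market clears by Walras' law.

### 2.4 Comparative steady state analysis

We say that there is **no upward mobility** if $z_{j+1}\le z_j$ almost surely whenever $j+1<T$. This covers one-period careers with any productivity distribution, permanent differences in ability with any lifetimes, and projects that become obsolete at random. We say that productivity has **no gaps** if the support of the measure $B\mapsto E\sum_{j<T}\mathbf 1\{z_j\in B\}$ is an interval, possibly a single point.

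**Proposition 1 Impact of credit expansion without upward mobility**

*Suppose there is no upward mobility, and let $\epsilon\ge0$. Each policy has at most one balanced growth path. Between any two policies that have one and differ in a single instrument, the following hold.*

*(1-i) A higher $\theta^x$ strictly raises $\phi$ and weakly lowers $g^*$ and $r^*$. It lowers them strictly if productivity has no gaps.*

*(1-ii) A higher $\theta$ strictly raises $g^*$ and $r^*$.*

*(1-iii) If $\theta\ge\theta^x$, a higher $\mu$ weakly raises $g^*$. It does so strictly if $\theta>\theta^x$.*

*When $\epsilon=0$, uniqueness, (1-ii), and (1-iii) hold for all careers.*

Intuitively, land credit raises the return on land, and the least productive capital investors switch to land. Without upward mobility, someone who strictly prefers land never returns to capital, so nothing offsets the loss.

The next result is the converse. We assume that $E\gamma^T<\infty$ for some $\gamma>1$. This costs nothing: if $\epsilon>0$ or $\theta^x>0$, then $\bar s<1$, and (4) shows that wealth is infinite without it.

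**Proposition 2 Any upward mobility can reverse the impact of land credit**

*Suppose $E\gamma^T<\infty$ for some $\gamma>1$, and productivity rises with positive probability. There is a positive nondecreasing function $f$ with the following property. For every sufficiently small $\epsilon\ge0$, the economy with productivities $f(z_j)$ has, for suitable parameters, balanced growth paths at two values $\theta^x<\theta^{x\prime}$, and growth is strictly higher at $\theta^{x\prime}$.*

A nondecreasing relabelling of productivities cannot create upward mobility. Together, the two propositions therefore say:

*Land credit fails to raise growth for all parameters and all such relabellings if and only if there is no upward mobility.*

We now ask which effect prevails in a given economy. Let $\bar z$ solve $s(\bar z)=\bar s$. Call a balanced growth path **smooth** if

- $s(z_j)$ is bounded below by a positive constant;
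- $E\sum_{j<T}\gamma^jW_j<\infty$ for some $\gamma>1$; and
- $\mathcal W((0,z])$ is differentiable in $\log z$ at $\bar z$. We denote the derivative by $y$.

Let $\ell(z)=1+\tau q/s(z)$ be the leverage of a capital investor, and let $\bar\ell=\ell(\bar z)$. Define

$$L=E\sum_{j<T}W_j\sum_{l\le j}\mathbf 1\{z_l<\bar z\},\qquad H=E\sum_{j<T}W_j\sum_{l\le j}\ell(z_l)\mathbf 1\{z_l>\bar z\}.$$

Let $L_K$ and $H_K$ be the same sums restricted to the terms with $z_j>\bar z$. Thus $L_K/\kappa$ is the wealth-weighted average number of periods that current capital investors have spent holding land.

**Proposition 3 Impact of land credit with arbitrary careers**

*Consider a family of balanced growth paths that is differentiable in $\theta^x$. At any smooth member,*

$$\frac{d\log G}{d\theta^x}=\frac{\mu}{(1-\theta^x)^2}\cdot\frac{L_K-y/\bar\ell}{(H_K+y)\,\Delta}, \tag{7}$$

*where*

$$\Delta=\bar s+\frac{\epsilon}{Z^2}\left(L-H\,\frac{L_K-y/\bar\ell}{H_K+y}\right)\ne0 .$$

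*The sign of $\Delta$ is the sign of the effect of $\theta^x$ on the return on land. If $L_K<y/\bar\ell$, land credit slows growth, whatever the land share. If $L_K>y/\bar\ell$, land credit raises growth exactly when $\Delta>0$, which always holds if $\epsilon=0$.*

Consider a proportional rise in the return on land at a given growth rate. The **displacement effect** $y/\bar\ell$ is the rate at which net worth leaves capital. The **liquidity effect** $L_K$ is the rate at which the remaining capital investors become richer. In HS the second effect is absent.

## Section 3. An economy with recurrent productivity draws

### 3.1 Steady state

Each entrepreneur has a rank $u$, initially uniform on $(0,1]$, and productivity $z(u)$. The function $z$ is positive, nondecreasing, and continuously differentiable on $(0,1]$. After each period she continues with probability $\beta\in[0,1)$. If she continues, she keeps her rank with probability $p\in[0,1]$ and otherwise draws a new one. Put

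$$\nu=\beta(1-p),\quad a=\tau q+\beta p,\quad \sigma(u)=s(z(u))-\beta p,\quad \bar\sigma=\bar s-\beta p.$$

Let $N=e+\nu\mathcal W$ be the wealth that receives a fresh draw each period. The density of net worth over ranks satisfies $W(u)\min\{s(z(u)),\bar s\}=N+\beta pW(u)$. Hence

$$W(u)=\frac{N}{\min\{\sigma(u),\bar\sigma\}}, \tag{8}$$

with a positive denominator almost everywhere.

We may allocate indifferent entrepreneurs so that land is held by the ranks below some $c\in(0,1)$. Conditions (5) and (3) then become

$$N\int_c^1\frac{du}{\sigma(u)}=\kappa,\qquad \frac{Nc}{\bar\sigma}=Z,\qquad \sigma(c)=\bar\sigma,\qquad N=e+\nu(\kappa+Z), \tag{9}$$

$$\bar\sigma+\epsilon/Z=\Omega-\beta p. \tag{10}$$

Conversely, a solution of (6), (9), and (10) with positive denominators is a balanced growth path. Indeed, summing (4) over ages gives the smallest nonnegative solution of the linear equation for $W(\cdot)$, and that equation has at most one integrable solution.

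Appendix A5 shows that (9) has exactly one solution for each $Z>0$. Write $\bar\sigma(Z)$ for the resulting $\bar\sigma$. On the balanced growth path, define

$$\xi=\frac{c\,z'(c)}{z(c)},\qquad \psi=1+\frac a{\bar\sigma},\qquad h=\frac1c\int_c^1\Big(\frac{\bar\sigma}{\sigma(u)}\Big)^2du,$$

$$\Lambda=\frac{e-\nu\kappa\psi\xi}{e+\epsilon/c+h\left[(1+\psi\xi)\,\epsilon/c+\psi\xi\,(e+\nu\kappa)\right]}. \tag{11}$$

Here $\xi$ measures the dispersion of productivity at the margin. We have $\Lambda\le1$, with equality only if $\epsilon=\xi=0$.

**Proposition 4 Impact of credit and monetary policy with recurrent draws**

*For every $\epsilon\ge0$ there is at most one balanced growth path. If $\epsilon>0$ and $\theta^x>0$, it exists if and only if*

$$\bar Z\equiv\frac{(1-\eta)\rho/q-\tau\kappa}{\tau^x}>0\quad\text{and}\quad\bar\sigma(\bar Z)+\frac\epsilon{\bar Z}<\Omega-\beta p.$$

*Wherever it exists, the following hold.*

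*(4-i) $\phi$ is strictly increasing in $\theta^x$, and $\operatorname{sign}\,\partial g^*/\partial\theta^x=\operatorname{sign}(\nu\kappa\psi\xi-e)$.*

*(4-ii) $g^*$ is strictly increasing in $\theta$.*

*(4-iii) $\operatorname{sign}\,\partial g^*/\partial\mu=\operatorname{sign}\left(\dfrac{\theta}{1-\theta}-\Lambda\dfrac{\theta^x}{1-\theta^x}\right)$.*

*(4-iv) If $uz'(u)/z(u)$ is nondecreasing, then as $\theta^x$ rises, $\partial g^*/\partial\theta^x$ changes sign at most once, and only from negative to positive.*

Part (4-i) compares two sources of entrepreneurs' wealth: new wage income $e$, and retained capital income $\nu\kappa$ that receives a fresh draw. Land credit slows growth when the first exceeds $\psi\xi$ times the second.

The three HS results are the case $\Lambda=1$. Productive land or dispersion at the margin makes $\Lambda<1$. Monetary expansion then raises growth even at $\theta=\theta^x>0$, and when $\theta$ is somewhat below $\theta^x$.

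***A closed-form case***

Let $\theta=p=0$ and $z(u)=u^\xi$. Then $\psi=1$, and (9) gives

$$G=R^c\,\frac{e+\beta(\kappa+Z)}{(1+\xi)\kappa+Z}.$$

Land credit and monetary expansion both raise $Z$. Both slow growth if and only if

$$\eta\rho>\beta\xi R^c/A.$$

This condition involves only primitives.

For example, take $\delta=1$, $\alpha=0.3$, $\epsilon=0.02$, $\eta\rho=0.05$, $\beta=\theta^x=1/2$, $\xi=1$, and $\mu=0.15$. The balanced growth path has $Z=0.2$, $c=1/2$, and $\bar s=0.75$, and (6) reads $0.23<0.63$. The land share is small and $\theta^x>\theta$. Yet both policies raise growth, because $0.05<0.15$.

### 3.2 Dynamics

Like HS, we consider equilibria in which entrepreneurs borrow to the limit and hold no money. Policy is constant from date 0, and the initial distribution of assets and debts is arbitrary.

**Proposition 5 Immediate convergence with independent draws**

*Let $p=0$ and $\epsilon>0$, and suppose the balanced growth path exists. In every such perfect-foresight equilibrium with $\inf_tQ_tM_t/Y_t>0$, the growth rate, the interest rate, and $P_t/Y_t$ equal their balanced growth values at all dates $t\ge1$.*

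In these equilibria, Proposition 4 describes the effect of a permanent policy change in every period after the one in which it occurs.

## Section 4. Discussions

### Discussion 1. Scope of the results

We retain the HS assumptions that money growth is positive and that savers cannot hold land. Propositions 1 to 3 compare balanced growth paths where they exist; the existence criterion is for the economy of Section 3. With general upward mobility and $\epsilon>0$, we do not claim uniqueness or sign the effect of $\theta$. Proposition 5 does not cover persistent productivity, where the wealth distribution is a state variable, or equilibria in which money loses its value relative to output.

### Discussion 2. Related literature

The closest work is HS and its predecessor, Hirano and Stiglitz (2024). The model, the question, and the crowding-out mechanism are theirs, as is the observation that land can overturn the effect of inflation described by Tobin (1965). HS also obtain their three signs for all $\epsilon$ under a different borrowing constraint, based on current asset values. The 2024 paper reports numerical sign reversals for large land rents at an exogenous interest rate. In both papers entrepreneurs are identical and invest once. Our reversal has a different source and occurs even with $\epsilon=0$.

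That a store of value can crowd out capital goes back to Tirole (1985) and, with endogenous growth, to Grossman and Yanagawa (1993). That it can instead finance later investment by constrained agents is the idea of Woodford (1990), Farhi and Tirole (2012), Hirano and Yanagawa (2017), and Clain-Chamosset-Yvrard, Raurich, and Seegmuller (2023). Those papers study public debt or bubbles. Neither effect is new here. Our contribution is the exact condition on careers under which the HS result holds, and the formulas that weigh the two effects for land collateral and money growth. The liquidity effect also differs from the channel in Kiyotaki and Moore (1997), since land and capital need not be held at the same time.

Changing investment opportunities follow Kiyotaki (1998), and consumption upon random exit follows Bernanke, Gertler, and Gilchrist (1999). Productivity cutoffs with linear wealth dynamics appear in Moll (2014) and, with land, in Hirano, Jinnai, and Toda (2022). The way persistence and pledgeability combine in $a=\tau q+\beta p$ reflects Moll's point that persistence permits self-financing. The bounding argument for Proposition 5 is a standard device for monotone dynamical systems.

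## Section 5. Conclusion

The finding that land credit slows growth requires neither a small land share, nor identical entrepreneurs, nor short lives. It holds for all parameters and productivity levels precisely when entrepreneurs never become more productive. When they can, the sign depends on whether the wealth drawn into land exceeds the wealth that land later returns to capital. The growth case for restricting real estate credit therefore depends on how often land holders go on to become productive investors.

## Appendix

### A1. A comparison lemma

**Lemma 1** *Consider two balanced growth paths of economies that differ at most in policy, and mark the second with primes. Suppose $\kappa'\le\kappa$ and, for some $d\ge0$,*

$$s'(z)<s(z)-d\quad\text{whenever }s(z)\le\bar s. \tag{A1}$$

*(a) If there is no upward mobility, then $\bar s'<\bar s-d$, $Z'>Z$, and $\Omega'<\Omega-d$.*

*(b) If $\epsilon=0$, or if careers are as in Section 3, then $\Omega'\ne\Omega-d$.*

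**Proof.** Let $B=\{z:s(z)\le\bar s\}$. By (5), $0<\mathcal W(B)<\infty$. We use two facts.

*Fact 1.* If $\bar s'\le\bar s$, then (A1) gives $\min\{s',\bar s'\}\le\min\{s,\bar s\}$, so $W_j'\ge W_j$. The inequality is strict if $z_j\in B$ or $\bar s'<\bar s$.

*Fact 2.* If $\bar s'\ge\bar s-d$, then $B\subset\{s'<\bar s'\}$. By (5), $\mathcal W'(B)\le\kappa'\le\kappa\le\mathcal W(B)$.

(a) If $z_j\in B$, then $z_l\in B$ for all $l\le j$. Hence

$$W_j'\ge e\prod_{l\le j}\frac1{s'(z_l)}>e\prod_{l\le j}\frac1{s(z_l)}=W_j .$$

So $\mathcal W'(B)>\mathcal W(B)$, and Fact 2 forces $\bar s'<\bar s-d$. Fact 1 then gives $\mathcal W'>\mathcal W$, so $Z'>Z$. By (3), $\Omega'<\Omega-d$.

(b) Suppose $\Omega'=\Omega-d$. If $\epsilon=0$, then $\bar s'=\bar s-d$, and Facts 1 and 2 contradict each other.

Now take the careers of Section 3. If $\mathcal W'\ge\mathcal W$, then $N'\ge N$ and $Z'\ge Z$, so (3) gives $\bar s'\ge\bar s-d$. But (8) and (A1) give $\mathcal W'(B)>\mathcal W(B)$, contrary to Fact 2.

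If $\mathcal W'<\mathcal W$, then $N'\le N$, and Fact 1 gives $\bar s'>\bar s$. By (A1), $\{s'\ge\bar s'\}\subset\{s>\bar s\}$. So (5) and (8) give

$$Z'\le\mathcal W'\{s'\ge\bar s'\}\le\mathcal W\{s>\bar s\}\le Z.$$

By (3), $\Omega'>\Omega$, a contradiction. ∎

### A2. Proof of Proposition 1

In each of the three cases covered by Lemma 1, (A1) is incompatible with $\kappa'\le\kappa$ and $\Omega'=\Omega-d$. The first three steps use only this, so they also apply when $\epsilon=0$ and in Section 3.

*Uniqueness.* If two paths for one policy had $G'<G$, then (A1) would hold with $d=0$. So $G'=G$ and $s'=s$. If $\bar s'<\bar s$, then $Z'\ge Z$ by (4) and (5), and (3) gives $\Omega'<\Omega$, which is false. By symmetry $\bar s'=\bar s$, and hence $Z'=Z$.

*(1-ii).* Let $\theta'>\theta$, so that $\kappa'<\kappa$ and $\Omega'=\Omega$. Rewrite (2) as

$$s(z)=q-\frac{q-G/(R^cz)}{1-\theta}.$$

If $s(z)\le\bar s<q$, the numerator is positive. Then $G'\le G$ would give (A1) with $d=0$. So $G'>G$.

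*(1-iii).* Let $\mu'>\mu$ and $d=\tau^x(\mu'-\mu)$, so that $\Omega'=\Omega-d$. We have

$$s'(z)=s(z)-\tau(\mu'-\mu)+\frac{G'-G}{(1-\theta)R^cz}.$$

Thus (A1) holds if $G'<G$ and $\tau\ge\tau^x$, or if $G'\le G$ and $\tau>\tau^x$. Both are therefore impossible.

*(1-i).* Let $\theta^{x\prime}>\theta^x$, so that $\Omega'<\Omega$ and $\kappa'=\kappa$. If $G'>G$, Lemma 1(a) with the paths exchanged and $d=0$ gives $\Omega<\Omega'$. So $G'\le G$.

If $G'<G$, Lemma 1(a) gives $Z'>Z$. If $G'=G$, then $s'=s$. In that case $\bar s'\ge\bar s$ would give $Z'\le Z$ and $\Omega'\ge\Omega$, so $\bar s'<\bar s$. Since $\mathcal W\{s\ge\bar s\}\ge Z>0$, we again get $Z'>Z$. In both cases $\phi=Z/(1-\theta^x)-\epsilon$ rises.

Finally, suppose $G'=G$. Without upward mobility, $W_j'=W_j$ whenever $s(z_j)\le\bar s'$. Therefore

$$\kappa\le\mathcal W'\{s\le\bar s'\}=\mathcal W\{s\le\bar s'\}\le\mathcal W\{s<\bar s\}\le\kappa .$$

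The set $\{\bar s'<s<\bar s\}$ has no mass, while there is positive mass on each side of it. So productivity has a gap.

The claims about $r^*$ follow from $1+r^*=G/q$. ∎

### A3. Proof of Proposition 2

There are an age $j$ and a rational number $z^\circ$ such that $j+1<T$ and $z_j\le z^\circ<z_{j+1}$ hold together with positive probability. Call a period high if productivity exceeds $z^\circ$, and low otherwise. Let $f=\gamma$ in high periods and $f=1$ in low periods.

Let $n_j$ count the high periods among $0,\dots,j$. For $\lambda_H,\lambda_L\in[1,\gamma]$, define

$$F_H(\lambda_H,\lambda_L)=E\sum_{j<T}\lambda_H^{n_j}\lambda_L^{j+1-n_j}\,\mathbf 1\{j\text{ is high}\},$$

and define $F_L$ in the same way for low periods. Both functions are positive. They are finite and continuous because $E\gamma^T<\infty$. The function $F_H$ is strictly increasing in $\lambda_H$. By the choice of $z^\circ$, it is also strictly increasing in $\lambda_L$.

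Fix $1<\lambda_L<\lambda_H<\gamma$. For $\lambda_L'$ slightly above $\lambda_L$, the intermediate value theorem gives $\lambda_H'\in(\lambda_L',\lambda_H)$ with $F_H(\lambda_H',\lambda_L')=F_H(\lambda_H,\lambda_L)$.

Set $\theta=0$, $\delta=\mu=1$, and $\alpha=eF_H(\lambda_H,\lambda_L)$, so that $\kappa=\alpha$. Define

$$G=R^c\gamma/\lambda_H,\qquad \bar s=1/\lambda_L,\qquad Z=eF_L(\lambda_H,\lambda_L),$$

and define $(G',\bar s',Z')$ from the primed values. Then $s(\gamma)=1/\lambda_H<\bar s<s(1)$, and likewise for the primed values. So (5) holds for both triples.

Fix $e>0$ so small that $2\max\{Z,Z'\}<1-\alpha-e$. For all small $\epsilon\ge0$, set $\rho=1-\alpha-\epsilon$ and $\eta=e/\rho\in(0,1)$, and define $\Omega$ and $\Omega'$ by (3). Then $0<\Omega'<\Omega<1$. These values correspond to $0<\tau^x<\tau^{x\prime}<1$, and (6) holds for both. We have two balanced growth paths, and $G'>G$ because $\lambda_H'<\lambda_H$. ∎

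### A4. Proof of Proposition 3

Write $\hat g=d\log G$ and $\hat\lambda=-d\log\bar s$. From (2),

$$d\log s(z)=\ell(z)\,\hat g,\qquad d\log\bar z=\hat g+\hat\lambda/\bar\ell .$$

Smoothness rules out an atom at $\bar z$. So, almost surely,

$$d\log W_j=\hat\lambda\sum_{l\le j}\mathbf 1\{z_l<\bar z\}-\hat g\sum_{l\le j}\ell(z_l)\mathbf 1\{z_l>\bar z\}.$$

Because $s(z_j)$ is bounded below, $\ell(z_j)$ is bounded, uniformly for nearby prices. A change in prices of small size $t$ therefore changes $\log W_j$ by $O((j+1)t)$, and

$$|W_j'-W_j|\le\text{const}\cdot t\,\gamma^jW_j. \tag{A2}$$

By dominated convergence, $dZ=d\mathcal W=L\hat\lambda-H\hat g$. In the same way, the wealth above the original cutoff, which initially equals $\kappa$, changes by $L_K\hat\lambda-H_K\hat g$.

The signed $\mathcal W$-mass between the old and new cutoffs is $y\,d\log\bar z+o(t)$, whether or not the endpoints are included. By (A2) and the absence of an atom at $\bar z$, using $\mathcal W'$ instead changes this by $o(t)$. Both bounds on $\kappa$ in (5) thus have the same derivative, which must vanish:

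$$(H_K+y)\,\hat g=(L_K-y/\bar\ell)\,\hat\lambda .$$

Here $H_K\ge\kappa>0$. Differentiating (3) gives

$$\frac{\mu\,d\theta^x}{(1-\theta^x)^2}=\bar s\hat\lambda+\frac{\epsilon}{Z^2}\big(L\hat\lambda-H\hat g\big)=\Delta\hat\lambda .$$

Hence $\Delta\neq0$, and (7) follows. If $L_K\le y/\bar\ell$ or $\epsilon=0$, then $\Delta\ge\bar s>0$. ∎

### A5. Proof of Proposition 4

Uniqueness and (4-ii) were proved in A2.

*Step 1: solving (9) for given $Z$.* By (2), $\sigma(u)+a$ is proportional to $G/z(u)$. So $\sigma(u)=(\bar\sigma+a)z(c)/z(u)-a$. Substituting $\bar\sigma=Nc/Z$ reduces (9) to

$$\int_c^1\left[\frac cZ\frac{z(c)}{z(u)}-\omega\Big(1-\frac{z(c)}{z(u)}\Big)\right]^{-1}du=\kappa, \tag{A3}$$

with $\omega=a/N$ and a positive bracket.

Fix any $Z>0$ and $\omega\ge0$. The bracket is strictly increasing in $c$ and nonincreasing in $u$. It is positive at $u=1$ exactly for $c$ in some interval $(c_0,1)$. On that interval the integral has a strictly negative derivative in $c$, and it tends to $0$ as $c\to1$.

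The integral tends to infinity as $c\downarrow c_0$. If $c_0=0$, this is because the bracket is at most $c/Z$. If $c_0>0$, it is because the bracket is uniformly Lipschitz in $u$ and its value at $u=1$ tends to zero. The same bound shows that the integral is infinite if the bracket vanishes at $u=1$.

So (A3) has a unique solution $c=C(Z,\omega)$, and $C$ is continuously differentiable. The bracket is nonincreasing in $\omega$, and it is divided by $\lambda$ when $(Z,\omega)$ is replaced by $(\lambda Z,\omega/\lambda)$. Therefore

$$C\text{ is nondecreasing in }\omega,\qquad C(\lambda Z,\omega/\lambda)\ge C(Z,\omega)\ \text{ for }\lambda\ge1. \tag{A4}$$

*Step 2: differentiating (9).* Hold $\theta$ fixed, and let hats denote logarithmic differentials, with $\hat g=d\log G$. Put

$$\zeta=\frac{dZ}{NZ},\qquad t=\frac{da}{\bar\sigma},\qquad B_0=\frac\kappa Z+(\psi-1)h>0.$$

We have $d\sigma(u)=(\sigma(u)+a)\hat g-da$ and $N\int_c^1\sigma(u)^{-2}du=Zh/\bar\sigma$. The first three equations of (9) give

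$$\hat c+B_0\hat g-\nu\kappa\zeta=ht,\qquad \hat c=\hat{\bar\sigma}+(e+\nu\kappa)\zeta,\qquad \psi\hat g=\hat{\bar\sigma}+t+\psi\xi\hat c. \tag{A5}$$

Eliminating $\hat c$,

$$\hat{\bar\sigma}+e\zeta+B_0\hat g=ht,\qquad \psi\hat g=(1+\psi\xi)\hat{\bar\sigma}+\psi\xi(e+\nu\kappa)\zeta+t. \tag{A6}$$

Take $t=0$ and $\zeta>0$. If $\hat{\bar\sigma}\ge0$, the second equation of (A6) gives $\hat g\ge0$, which contradicts the first. So $\bar\sigma'(Z)<0$. If $\hat c\le0$, the last equation of (A5) gives $\hat g<0$, which contradicts the first. So $c$ is strictly increasing in $Z$.

*Step 3: existence.* The left side of (10) has a strictly negative derivative in $Z$. If $\epsilon>0$, it tends to infinity as $Z\to0$. Condition (6) says $Z<\bar Z$. This proves the existence criterion.

It also shows that the path is continuously differentiable in $(\theta^x,\mu)$, and that $Z$, and hence $\phi$, is strictly increasing in $\theta^x$.

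*Step 4: signs.* Since $Z\bar\sigma=Nc$, equation (10) gives $\hat{\bar\sigma}=(\epsilon/c)\zeta+d\Omega/\bar\sigma$. Put

$$B_1=e+\epsilon/c,\qquad B_2=(1+\psi\xi)\epsilon/c+\psi\xi(e+\nu\kappa).$$

Then (A6) becomes

$$B_1\zeta+B_0\hat g=ht-\frac{d\Omega}{\bar\sigma},\qquad \psi\hat g=B_2\zeta+(1+\psi\xi)\frac{d\Omega}{\bar\sigma}+t .$$

Eliminate $\zeta$, using $(1+\psi\xi)B_1-B_2=e-\nu\kappa\psi\xi$. This gives

$$\bar\sigma(\psi B_1+B_0B_2)\,\hat g=(B_1+hB_2)\,(da+\Lambda\,d\Omega).$$

Both coefficients are positive. Since

$$da=\tau\,d\mu,\qquad d\Omega=-\tau^xd\mu-\frac{\mu}{(1-\theta^x)^{2}}\,d\theta^x,$$

parts (4-i) and (4-iii) follow.

For (4-iv), a higher $\theta^x$ raises $Z$, so it raises $c$ and lowers $\bar\sigma$. Hence $\psi\xi$ is nondecreasing in $\theta^x$, while $e$ and $\nu\kappa$ are fixed. ∎

### A6. Proof of Proposition 5

Define

$$Z_t=(1-\theta^x)\Big(\frac{P_t}{Y_t}+\epsilon\Big),\quad m_t=\frac{Q_tM_t}{Y_t},\quad q_t=\frac{K_{t+1}/K_t}{1+r_t},\quad S=(1-\eta)\rho .$$

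All dates below satisfy $t\ge1$. Entrepreneurs' net worth relative to output is then $\kappa+Z_t$. Ranks are independent of wealth, so investable wealth has the constant density $N_t=e+\beta(\kappa+Z_t)$ over ranks.

Equal returns on money and loans give $m_t=q_tm_{t+1}/q$. The savers' budget is $S=m_t+q_t(\tau\kappa+\tau^xZ_{t+1})$. Hence

$$q_t=F(Z_{t+1},m_{t+1}),\qquad F(Z,m)\equiv\frac{S}{\tau\kappa+\tau^xZ+m/q}.$$

The derivation of (A3) applies at each date, so the cutoff is $C(Z_{t+1},\tau q_t/N_t)$. The value of land equals the loans it secures plus its buyers' own funds:

$$(1+\tau^x)Z_t-\epsilon=\tau^xq_tZ_{t+1}+N_t\,C(Z_{t+1},\tau q_t/N_t). \tag{A7}$$

The right side lies between $0$ and $S+N_t$. Since $\epsilon>0$ and $\beta<1$, $Z_t$ is bounded above and away from zero. Also $m_t\le S$. Let $Z^\pm$ and $m^\pm$ be the suprema and infima over $t\ge1$. By assumption, $m^->0$.

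The function $mF(Z,m)$ is nondecreasing in $m$ and nonincreasing in $Z$. So $m_t=m_{t+1}F(Z_{t+1},m_{t+1})/q$ implies

$$F(Z^+,m^-)\le q\le F(Z^-,m^+).$$

The function $ZF(Z,m)$ is increasing in $Z$ and decreasing in $m$. Therefore

$$qZ^-\le q_tZ_{t+1}\le qZ^+. \tag{A8}$$

Combining (A4) and (A8),

$$C(Z^-,\tau q/N_t)\le C(Z_{t+1},\tau q_t/N_t)\le C(Z^+,\tau q/N_t).$$

Insert the upper bounds in (A7), and take the limit along dates with $Z_t\to Z^+$. Since $1+\tau^x-\tau^xq=\Omega$, we obtain

$$\Omega\le\bar\sigma(Z^+)+\epsilon/Z^+ .$$

The function $\bar\sigma(Z)+\epsilon/Z$ is strictly decreasing and equals $\Omega$ at the balanced growth value $Z^*$. So $Z^+\le Z^*$. The lower bounds give $Z^-\ge Z^*$ in the same way.

Thus $Z_t=Z^*$ for all $t\ge1$, and (A8) gives $q_t=q$. The cutoff, the growth rate, and the interest rate are then those of the balanced growth path. ∎
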